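\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calU}{\mathcal{U}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cut}{cut}

\title[Kontsevich's cluster conjecture in arbitrary rank]{Compatible gradings and Kontsevich's cluster conjecture in arbitrary rank}
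\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kontsevich conjectured that the iterates of a noncommutative rank-$2$ cluster mutation are Laurent polynomials with positive coefficients. Lee--Schiffler and Rupel proved positivity using Dyck paths, and Rupel's formula is the source of the quantum weighting on compatible pairs. We extend this theory to arbitrary rank, including wild types.

For every acyclic quiver and every choice of exchange polynomials, we prove a noncommutative Laurent phenomenon for all mutation sequences. For every bipartite quiver, we prove positivity along the bipartite belt by a cancellation-free formula. The formula is a sum over gradings of a lattice path, with compatibility defined by three rewriting rules. It implies a noncommutative Zamolodchikov periodicity. It also specializes to an explicit $q$-weighted formula for the belt variables of every bipartite skew-symmetrizable quantum cluster algebra, ordinary or generalized.
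\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec: intro}

The \emph{cluster variables} of a cluster algebra \cite{FZ} are Laurent polynomials in every cluster, and their coefficients are positive \cite{LSpos,GHKK}. In general these coefficients count \emph{broken lines}, which bend at walls whose functions must first be computed. Rank $2$ has a more direct description. Lee, Li, and Zelevinsky \cite{LLZ} showed that the coefficients count \emph{compatible pairs} on a single Dyck path. Rupel \cite{Rup2} attached a power of $q$ to each pair to obtain the quantum cluster variables, and Burcroff and Lee \cite{BL} compared these weights with those of broken lines.

The quantum weights come from a stronger, fully noncommutative statement. For a monic polynomial $P$ with $P(0)=1$, consider the following automorphism of the free skew field in two variables:
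\begin{equation}\label{eq: kontsevich}
(x,y)\longmapsto \big(xyx^{-1},\,P(y)x^{-1}\big).
\end{equation}
Kontsevich conjectured that, for $P=1+y^r$, its iterates are Laurent polynomials with nonnegative coefficients (see \cite{Kon,DK}). The affine cases were settled by Di Francesco and Kedem \cite{DK}. The Laurent property is due to Usnich \cite{Usn} and Berenstein--Retakh \cite{BR1}. Positivity is due to Lee--Schiffler \cite{LS} and Rupel \cite{Rup1,Rup2}, whose \emph{compatible gradings} handle arbitrary polynomials.

In higher rank, noncommutative Laurent phenomena are known for marked surfaces \cite{BR2} and for certain integrable recursions \cite{DF}. Noncommutative mutation itself makes sense more widely. Goncharov and Kontsevich \cite{GK} define it for bipartite ribbon graphs, and Shende, Treumann, and Williams \cite{STW} define it for local systems on a surface carrying one curve for each vertex of a quiver. In the latter setting, mutation may create intersections of opposite signs that cannot be removed, and the process then stops. Casals and Gao \cite{CG} showed that this does not happen for the curves attached to a positive braid.

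\begin{prob}\label{prob: main}
Extend Kontsevich's conjecture, and the Dyck path formula that proves it, to quivers of arbitrary rank.
\end{prob}

We work on the \emph{plumbing} of a quiver, a surface made of one annulus for each vertex, with two annuli crossing once for each arrow. Paths on this surface play the role of Laurent monomials. An arc that crosses a single annulus is a \emph{noncommutative cluster variable}. Each vertex $k$ carries a monic polynomial $P_k$ with constant term $1$. For the quiver with one arrow we recover \eqref{eq: kontsevich}.

\begin{thm}[see Theorem~\ref{thm: laurent}]\label{thm: intro laurent}
On any plumbing of an acyclic quiver, with any exchange polynomials, mutation can be iterated indefinitely in all directions. The initial noncommutative cluster variables are Laurent polynomials in every seed.
\end{thm}

Iterating \eqref{eq: kontsevich} amounts to mutating alternately at the two ends of an arrow. For a quiver in which every vertex is a source or a sink, the corresponding sequence of seeds is the \emph{bipartite belt} of Fomin and Zelevinsky \cite{FZ4}. Our main result is that positivity holds there, and that it has a short combinatorial explanation.

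Take a word $w$ in the letters $N$ and $E$. A \emph{grading} inserts a power of $W=E^{-1}$ after each $N$, and a power of $S=N^{-1}$ before each $E$. We call the grading \emph{compatible} if the resulting word is nonzero under the rules
\[
WE=1,\qquad NS=1,\qquad WS=0 .
\]

\begin{thm}[see Theorem~\ref{thm: positivity}]\label{thm: intro positivity}
For every bipartite quiver, the expansions of the noncommutative cluster variables along the bipartite belt have coefficients in $\Z_{\geq 0}[p_{k,j}]$, where the $p_{k,j}$ are the coefficients of the exchange polynomials. Up to paths in the boundary of the surface, each expansion is either a monomial or the generating function of the compatible gradings on an explicit path.
\end{thm}

The paths in this formula are cutting sequences of straight segments on a flat surface. In rank $2$ the surface is a torus, and they are Christoffel words, that is, maximal Dyck paths up to reversal. Our argument treats finite, affine, and wild types together, and in rank $2$ it is a new proof of Kontsevich's conjecture.

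\begin{cor}[see Corollary~\ref{cor: periodicity}]
In finite type with Coxeter number $h$, the noncommutative cluster variables return to single arcs after $h+2$ steps of the belt, up to conjugation by a boundary path.
\end{cor}

Sending paths to monomials in a quantum torus gives quantum weights in every rank.

\begin{thm}[see Theorem~\ref{thm: quantum}]\label{thm: intro quantum}
In any skew-symmetrizable quantum cluster algebra with a bipartite seed, ordinary or generalized, each cluster variable of the belt expands in each cluster of the belt as a monomial or as an explicit $q$-weighted sum over compatible gradings. In particular, its coefficients lie in $\Z_{\geq 0}[q^{\pm1}][p_{k,j}]$.
\end{thm}

For comparison, positivity for ordinary quantum cluster algebras was proved in the skew-symmetric case by Davison \cite{Dav} and in rank $3$ by Tang \cite{Tang}. Positivity in the $p_{k,j}$ at $q=1$ was proved by Burcroff, Lee, and Mou \cite{BLM}.

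Our answer to Problem~\ref{prob: main} has two limits. We do not prove noncommutative positivity in seeds off the bipartite belt, and we do not lift every cluster variable of an acyclic cluster algebra. In particular, Theorem~\ref{thm: intro quantum} does not settle quantum positivity for all skew-symmetrizable seeds.

The paper is organized as follows. Section~\ref{sec: prelim seeds} defines noncommutative seeds, and Section~\ref{sec: laurent} proves the Laurent phenomenon. Section~\ref{sec: prelim belt} writes the bipartite belt in coordinates and introduces compatible gradings. We prove the expansion formula in Section~\ref{sec: positivity} and quantize it in Section~\ref{sec: quantum}. The last three sections do not depend on Section~\ref{sec: laurent}.

\section{Preliminaries: Noncommutative Seeds}\label{sec: prelim seeds}

\subsection{Paths and Insertions}
Let $\Sigma$ be a compact connected oriented surface with a nonempty finite set of base points on its boundary. Let $\kk$ be a commutative domain, such as $\Z[p_{k,j}]$, and let $T$ be a free abelian group of rank $n$. We write $\calL$ for the $\kk[T]$-algebra spanned by the homotopy classes of paths between base points. Paths are composed from left to right, and a product of non-composable paths is zero. The elements of $\calL$ are the \emph{noncommutative Laurent polynomials}.

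The algebra $\calL$ is a matrix ring over $\kk[\pi_1(\Sigma)\times T]$. Since $\pi_1(\Sigma)$ is free, this group ring embeds in a skew field. We fix such an embedding and let $\calF\supset\calL$ be the corresponding matrix ring. When convenient we allow extra base points in the interior of $\Sigma$. This does not affect paths between the original base points.

A path crosses an oriented curve \emph{positively} if it passes from the right side of the curve to the left side, and \emph{negatively} otherwise. If one curve crosses another positively at a point, then the second crosses the first negatively there.

\begin{defn}
A \emph{seed} is a collection $(C_k,t_k,P_k)_{1\le k\le n}$, where
\begin{itemize}
\item $C_k$ is an oriented, non-contractible, simple closed curve, taken up to isotopy;
\item $t_1,\dots,t_n$ is a basis of $T$;
\item $P_k(z)=\sum_j p_{k,j}z^j\in\kk[z]$ is monic of degree $d_k\geq1$, with $P_k(0)=1$.
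\end{itemize}
We write $y_k$ for $t_k$ times the loop along $C_k$, based at any of its points, and we set $P_k^*(z)=z^{d_k}P_k(z^{-1})$.
\end{defn}

For a nonzero rational function $f(z)$, let $\sigma_{k,f}\colon\calL\to\calF$ be the $\kk[T]$-linear map that inserts $f(y_k)$ at each positive crossing of a path with $C_k$, and $f(y_k)^{-1}$ at each negative crossing. A generic homotopy slides crossings along $C_k$, and creates or removes adjacent pairs of opposite crossings. Hence $\sigma_{k,f}$ is a well-defined homomorphism. We set
\[
\mu_k=\sigma_{k,P_k},\qquad \tau_k=\sigma_{k,z^{d_k}} .
\]
The map $\tau_k$ is an automorphism of $\calL$. It applies the $d_k$-th power of a Dehn twist to each path and multiplies by a power of $t_k$.

\subsection{Mutation}
For $P_k=1+z$, the following operation is the mutation of \cite{STW}, up to conventions.

\begin{defn}
The \emph{mutation} of a seed at $k$ reverses $C_k$ and replaces $(t_k,P_k)$ by $(t_k^{-1},P_k^*)$. For $j\neq k$, it replaces $y_j$ by $\tau_k(y_j)$ if the signed number of crossings of $C_k$ through $C_j$ is negative, and leaves $y_j$ unchanged otherwise. The \emph{expansion} of $u\in\calL$ in the mutated seed is $\mu_k(u)$.
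\end{defn}

The \emph{exchange matrix} has entries $b_{jk}$ equal to $d_k$ times the signed number of crossings of $C_k$ through $C_j$. By the Picard--Lefschetz formula, it changes by the usual matrix mutation.

\begin{defn}
Two curves are \emph{coherent} if they can be isotoped so that all their crossings have the same sign. A seed is \emph{coherent} if its curves are pairwise coherent.
\end{defn}

\begin{defn}
Let $Q$ be a connected acyclic quiver. Take an annulus with oriented core $C_k$ for each vertex $k$. For each arrow $i\to j$, glue the two annuli transversally along a square, so that $C_i$ crosses $C_j$ positively. The squares are disjoint, and their cyclic order on each annulus is arbitrary. The resulting surface is a \emph{plumbing} of $Q$. A \emph{noncommutative cluster variable} is an arc between boundary points that crosses one curve $C_k$ once, positively, and misses the others.
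\end{defn}

\section{The Laurent Phenomenon for Acyclic Quivers}\label{sec: laurent}

We first show that an analogue of the upper bound of Berenstein, Fomin, and Zelevinsky \cite{BFZ} is preserved by the mutation of a coherent seed. We then show that the plumbing of an acyclic quiver stays coherent.

\subsection{The Upper Algebra}
For a path $w$ transverse to $C_k$, let $[w]_k\in\calL$ be obtained by inserting $P_k(y_k)$ at each negative crossing. Let $\calU_k$ be the $\kk[T]$-span of all $[w]_k$. This is a subalgebra of $\calL$, and it is unchanged by isotopy of $C_k$. The \emph{upper algebra} of the seed is
\[
\calU=\calU_1\cap\dots\cap\calU_n .
\]
It contains every path with no negative crossings.

We use primes for the seed mutated at $k$. The element $\mu_k([w]_k)$ is $w$ with $P_k(y_k)$ inserted at each positive crossing of $C_k$. These are the negative crossings of the reversed curve, and $P_k(y_k)=y_k^{d_k}P_k^*(y_k^{-1})$. Therefore
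\begin{equation}\label{eq: rank one}
\mu_k\colon\calU_k\to\calU_k'\ \text{ is an isomorphism, with inverse }\sigma_{k,1/P_k}.
\end{equation}

\begin{lem}\label{lem: two curves}
Let $j\neq k$ and $\epsilon\in\{1,-1\}$, and suppose that the loop $y_k^{\epsilon}$ crosses $C_j$ only positively. Let $f(z)$ be $P_k(z)$ if $\epsilon=1$, and $P_k^*(z^{-1})$ if $\epsilon=-1$. Then
\[
\sigma_{k,f}(\calU_k\cap\calU_j)\subseteq\calU_j\qquad\text{and}\qquad \sigma_{k,1/f}(\calU_k'\cap\calU_j)\subseteq\calU_j .
\]
\end{lem}

\begin{proof}
Grade $\calL$ by giving $t_k^\epsilon$ degree $1$, and giving all paths and all other $t_i$ degree $0$. Since $y_j$ has degree $0$, the subalgebra $\calU_j$ is graded. Let $\widehat\calL$ and $\widehat\calU_j$ be the completions in the direction of increasing degree. Then $\widehat\calU_j\cap\calL=\calU_j$.

Let $\sigma$ be either of the two maps in the statement. The functions $f$ and $1/f$ are power series in $z^\epsilon$ with constant term $1$. Inserting these series defines a homomorphism $\widehat\sigma\colon\calL\to\widehat\calL$. On $\calU_k$ (respectively $\calU_k'$) all denominators cancel, so there $\widehat\sigma$ agrees with $\sigma$ and takes values in $\calL$. It therefore suffices to show that $\widehat\sigma(\calU_j)\subseteq\widehat\calU_j$.

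With extra base points away from $C_j\cup C_k$, each $[w]_j$ is a product of elements of two kinds. The first kind is a path with no negative crossing of $C_j$. Inserting copies of $y_k^\epsilon$ creates no negative crossing, so its image lies in $\widehat\calU_j$.

The second kind is $x\,P_j(y)$. Here $x$ is a short path that crosses $C_j$ negatively and misses $C_k$, and $y$ is $t_j$ times a loop along a parallel copy $C$ of $C_j$, lying just to its right. We have
\[
\widehat\sigma\big(x\,P_j(y)\big)=x\,P_j(y)+(\text{terms with at least one inserted }y_k^\epsilon).
\]
Each of the latter terms is a multiple of a path $x\beta\gamma$, where $\beta$ follows $C$ up to the first insertion. The path $\gamma$ has no negative crossing of $C_j$, and it begins with the loop $y_k^\epsilon$ based at a point of $C$. This loop crosses $C_j$ only from right to left, so it meets $C$ only just before crossing $C_j$. Thus $\gamma$ begins with a short positive crossing $x'$. The path $x\beta x'$ stays in an annular neighborhood of $C_j$ and has both ends on the left, so it is homotopic to a path that misses $C_j$. Hence $x\beta\gamma$ is homotopic to a path with no negative crossing, and it lies in $\calU_j$.
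\end{proof}

\begin{prop}\label{prop: upper}
For a coherent seed, $\mu_k$ restricts to an isomorphism $\calU\to\calU'$.
\end{prop}

\begin{proof}
Fix $j\neq k$. By \eqref{eq: rank one}, it suffices to show that $\mu_k(\calU_k\cap\calU_j)=\calU_k'\cap\calU_j'$. If $C_k$ crosses $C_j$ only positively, or not at all, then $\calU_j'=\calU_j$, and the claim is Lemma~\ref{lem: two curves} with $\epsilon=1$.

Otherwise $y_k^{-1}$ crosses $C_j$ only positively. With $f(z)=P_k^*(z^{-1})$ we have $\mu_k=\tau_k\circ\sigma_{k,f}$ on $\calU_k$, and the lemma gives $\sigma_{k,f}(\calU_k\cap\calU_j)=\calU_k'\cap\calU_j$. Finally, $\tau_k$ preserves $\calU_k'$ and carries $\calU_j$ onto $\calU_j'$.
\end{proof}

\subsection{Proof of Coherence}
We compare curves with exceptional objects of $D^b(\mathbb{F}_2Q)$. Exceptional sequences $(X_1,\dots,X_n)$ are ordered so that $\Hom^*(X_j,X_i)=0$ for $i<j$. A \emph{Hurwitz move} on an ordered tuple of curves exchanges two neighbors and applies the Dehn twist about one of them, or its inverse, to the other. We use the following known results.

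\begin{enumerate}[(F1)]
\item For a tuple of graded exact curves $(C_i)$ on an exact symplectic surface, Hurwitz moves correspond to mutations of the exceptional sequence $(X_i)$ in the derived directed Fukaya category. In particular, after any sequence of moves, $HF^*(C_i,C_j)\cong\Hom^*(X_i,X_j)$ for $i<j$ \cite{Sei1,Sei2}.
\item For non-isotopic, non-contractible simple closed curves, the dimension of $HF^*$ is the minimal number of crossings \cite{dSRS}. Its Euler characteristic is the signed number of crossings, up to a universal sign.
\item Exceptional objects of $D^b(\mathbb{F}_2Q)$ are shifts of modules. For an exceptional pair of modules $(M,M')$, at most one of $\Hom(M,M')$ and $\Ext^1(M,M')$ is nonzero, and the universal map $M\to M'^{\oplus a}$ is injective or surjective \cite{CB}.
\item Call a complete exceptional sequence \emph{simple-minded} if $\Hom^{r}(X_i,X_j)=0$ for $i\ne j$ and $r\le0$. This vanishing is preserved when we replace $X_k$ by $X_k[1]$, and replace each $X_j$ with $\Hom^1(X_j,X_k)\neq0$ by its universal extension by $X_k$. The dual statement also holds \cite{KY}.
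\end{enumerate}

The realization of mutation by Hurwitz moves in the next proof follows Speyer and Thomas \cite{ST}.

\begin{prop}\label{prop: coherent}
Every seed obtained by mutations from the plumbing of an acyclic quiver is coherent.
\end{prop}

\begin{proof}
Replace each $C_k$ by $d_k$ parallel copies. A neighborhood of the copies is the plumbing of a larger acyclic quiver, and a mutation at $k$ acts on curves as the composite of degree-one mutations at the copies of $C_k$. Coherence on this subsurface implies coherence on $\Sigma$, so we may assume that all $d_k=1$.

Number the vertices so that all arrows are increasing. View $\Sigma$ as a plumbing of cotangent bundles of circles, so that the $C_k$ are exact. A line field can be prescribed near each crossing and twisted freely along the bands between crossings. We can therefore grade the curves so that every crossing, viewed as a morphism from $C_i$ to $C_j$ with $i<j$, has degree $1$. All products of these morphisms vanish for degree reasons. Hence the derived directed category is $D^b(\mathbb{F}_2Q)$, and the $C_k$ correspond to the simple modules. A shift of the grading by one reverses the orientation.

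Consider any tuple obtained from this one by Hurwitz moves and shifts. Its curves are independent in homology, so they are non-contractible and pairwise non-isotopic. By (F1) and (F3), each $HF^*(C_i,C_j)$ with $i<j$ lies in a single degree $r$. By (F2), the two curves are coherent. When they meet, $C_i$ crosses $C_j$ positively if $r$ is odd and negatively if $r$ is even.

It remains to prove the following claim by induction on the number of mutations. \emph{Up to an orientation-preserving diffeomorphism of $\Sigma$, the curves of the seed can be ordered to form such a tuple, whose exceptional sequence is simple-minded and has the form $X_i=M_i[s_i]$, with modules $M_i$ and $s_i\in\{0,1\}$.}

Note that $\Hom^r(M[s],M'[s'])\neq0$ forces $s-s'\in\{r-1,r\}$. In particular, shifts weakly decrease along nonzero morphisms of positive degree. Suppose that we mutate at $k$ and that $s_k=0$. Every nonzero morphism from $X_k$ to another $X_i$ has degree $1$, and every nonzero morphism from another $X_i$ to $X_k$ has degree $1$ or $2$. So the curves twisted by the mutation are those indexed by
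\[
J=\{j<k:\Hom^1(X_j,X_k)\neq0\}.
\]
Let $J^+\supseteq J$ be the set of $l<k$ that can be reached from $J$ by a chain of nonzero spaces $\Hom^*(X_i,X_{i'})$.

We show that $\Hom^2(X_l,X_k)=0$ for $l\in J^+$. Suppose not, and take a chain from $j\in J$ to $l$. Then $s_l=1$ and $\Ext^1(M_l,M_k)\neq0$. It follows that $s_j=1$ and $\Hom(M_j,M_k)\neq0$. Let $R$ denote mutation through $X_k$, which is fully faithful on the subcategory generated by $X_1,\dots,X_{k-1}$. The object $RX_l$ is an extension of $M_l$ by copies of $M_k$, shifted by $1$. Applying $R$ to the chain shows that $RX_j$ has shift at least $1$. But $RX_j$ is the cone of the universal map $M_j\to M_k^{\oplus a}$, so this map is surjective by (F3). Then $\Ext^1(M_l,M_j)$ surjects onto $\Ext^1(M_l,M_k)^{\oplus a}\neq0$. This contradicts $j<l$.

Thus the objects indexed by $J^+\setminus J$ are orthogonal to $X_k$. Exchanging orthogonal neighbors does not change any curve. By such exchanges, we may move $J^+$ to the positions immediately before $k$. Now move $X_k$ to the left past $J^+$ by Hurwitz moves, and shift it by $1$. This reverses $C_k$ and twists exactly the curves indexed by $J$. The class of each twisted curve gains a positive multiple of $[C_k]$, so the twist is $\tau_k$. We have obtained the curves of the mutated seed. The new sequence is simple-minded by (F4), and its shifts lie in $\{0,1\}$.

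If $s_k=1$, the dual argument reverses $C_k$ and applies $\tau_k^{-1}$ to the curves that $C_k$ crosses positively. Applying the diffeomorphism $\tau_k$ to the whole tuple then gives the curves of the mutated seed.
\end{proof}

Combining Propositions~\ref{prop: upper} and~\ref{prop: coherent}, we obtain Theorem~\ref{thm: intro laurent}.

\begin{thm}\label{thm: laurent}
On the plumbing of an acyclic quiver, every sequence of mutations passes through coherent seeds and induces an isomorphism of upper algebras. In particular, every element of $\calU$, including every noncommutative cluster variable, is a noncommutative Laurent polynomial in every seed.
\end{thm}

\section{Preliminaries: The Bipartite Belt and Compatible Gradings}\label{sec: prelim belt}

\subsection{Coordinates}
From now on, $Q$ is connected, has at least one arrow, and has only sources and sinks. We set all $t_k=1$. Draw the curves of sources horizontally, oriented west, and the curves of sinks vertically, oriented north. The union of the curves is a $4$-valent graph $\Gamma$, and $\Sigma$ retracts onto $\Gamma$. Placing a base point at the northwest corner of each square identifies $\calL$ with the span of the homotopy classes of edge paths in $\Gamma$.

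A path is determined by its initial vertex and a word in $N,E,S,W$. We use the same letters for the sums of all steps in the given direction, so that $W=E^{-1}$ and $S=N^{-1}$ in $\calL$. Let $\ell_k$ be the number of edges of $C_k$, and let $1_k$ be the sum of the trivial paths at the vertices of $C_k$. With $i$ running over the horizontal curves and $j$ over the vertical curves, define
\begin{align*}
D_0&=W, & F_0&=\sum_i 1_iP_i(W^{\ell_i}), & D_1&=N, & F_1&=\sum_j 1_jP_j(N^{\ell_j}),\\
D_2&=E, & F_2&=\sum_i 1_iP_i^*(E^{\ell_i}), & D_3&=S, & F_3&=\sum_j 1_jP_j^*(S^{\ell_j}).
\end{align*}
Subscripts of $D$ and $F$ are read modulo $4$. Each $F_t$ is a sum of loops and commutes with $D_t$.

Mutating at all horizontal curves reverses them and twists nothing. A south step crosses the horizontal curve at its initial vertex, positively. So the expansion map is the homomorphism $K$ that fixes trivial paths and satisfies
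\[
K(W)=W,\qquad K(S)=F_0S .
\]
We then slide each base point west along the boundary, to the northeast corner of the neighboring square. In these new coordinates the expansion map is
\[
\kappa_0(u)=E\,K(u)\,W .
\]
The new seed has the same form as the old one, turned clockwise by a right angle. We therefore adopt the following convention. \emph{Every definition or statement made at time $0$ is transported to time $t$ by replacing $D_i$ and $F_i$ with $D_{i+t}$ and $F_{i+t}$.} This defines the maps $\kappa_t$, which make up the bipartite belt.

The south and west steps are the noncommutative cluster variables at time $0$, up to boundary paths. Since $\kappa_0(W)=W$, and $W$ plays the role of $S$ at time $1$, it is enough to study
\[
X_t=\kappa_{t-1}\circ\cdots\circ\kappa_0(S).
\]
We will see that each $X_t$ lies in $\calL$, so that the next one is defined.

Let $Q_0=NWSE$, which is a sum of boundary paths, so that $Q_1=ENWS$. Direct substitution gives
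\begin{equation}\label{eq: basic}
\kappa_0(Q_0)=Q_1,\qquad \kappa_0(S)=F_0S\,Q_1^{-1},\qquad \kappa_0(NF_0)=Q_1N .
\end{equation}

\begin{exmp}
If $Q$ has one arrow, then $\calL$ is the group algebra of a free group of rank $2$. Put $x=NWS$ and $y=S$. Then $\kappa_0$, followed by the renaming $D_{i+1}\mapsto D_i$, is Kontsevich's map \eqref{eq: kontsevich}.
\end{exmp}

\subsection{Compatible Gradings}
Let $\calA_0$ be the algebra spanned by all walks in $\Gamma$, with backtracking allowed, modulo only the relations
\begin{equation}\label{eq: relations}
WE=1,\qquad NS=1,\qquad WS=0 .
\end{equation}
The left sides begin with $W$ or $N$ and end with $E$ or $S$, so no two of them overlap. Hence every walk reduces either to $0$ or to a unique irreducible walk, and the irreducible walks form a basis of $\calA_0$. Let
\[
\langle\,\cdot\,\rangle_0\colon\calA_0\to\calL
\]
be the linear map that sends each irreducible walk to its homotopy class. Any walk that is nonzero in $\calA_0$ is then sent to its own homotopy class. The map is not multiplicative.

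\begin{defn}\label{def: compatible}
Let $w$ be a path of north and east steps. A \emph{grading} $\omega$ of $w$ chooses a term of $F_0$ at the endpoint of each north step, and a term of $F_3$ at the starting point of each east step. Let $w_\omega$ be the walk obtained by inserting the chosen loops, and let $p(\omega)$ be the product of their coefficients. We say that $\omega$ is \emph{compatible} if $w_\omega\neq0$ in $\calA_0$, and we set
\[
Z_0(w)=\sum_{\omega\text{ compatible}}p(\omega)\,w_\omega\ \in\ \calL .
\]
\end{defn}

Equivalently, $Z_0(w)$ is obtained by substituting $N\mapsto NF_0$ and $E\mapsto F_3E$ in $w$ and applying $\langle\,\cdot\,\rangle_0$.

\begin{exmp}
In type $A_2$ we have
\[
Z_0(NE)=\langle N(1+W)(1+S)E\rangle_0=NE+N+E .
\]
\end{exmp}

\begin{exmp}
In type $D_4$, let the central curve be vertical, so that $F_0=1+W$ and $F_3=1+S^3$. Take $w=NNENE$. If we insert $S^3$ before neither east step, then all $8$ choices on the north steps are compatible. Inserting it before the first, the second, or both leaves $2$, $3$, and $1$ compatible choices, respectively. These $14$ gradings give the cluster variable of the highest root.
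\end{exmp}

\section{Positivity along the Bipartite Belt}\label{sec: positivity}

\subsection{Mutating Compatible Gradings}
As in \cite{LLZ}, we fix the grading on one type of step and compare the remaining choices before and after mutation. The relations of $\calA_1$ are
\[
NS=1,\qquad EW=1,\qquad NW=0 ,
\]
and $Z_1$ is computed from the substitution $E\mapsto EF_1$, $S\mapsto F_0S$. Put
\[
\widetilde N=NF_0,\qquad \widetilde S=F_0S .
\]
Since $F_0$ has constant term $1$, we have
\begin{equation}\label{eq: cancel}
\widetilde NS=1\ \text{ in }\calA_0,\qquad N\widetilde S=1\ \text{ in }\calA_1 .
\end{equation}

\begin{lem}\label{lem: caps}
Let $c$ be a walk in the letters $N,S,E$. Let $c^+$ be obtained from $c$ by the substitution $N\mapsto\widetilde N$, and let $c^-$ be obtained by $S\mapsto\widetilde S$. Then
\[
K\big(\langle c^+\rangle_0\big)=\langle c^-\rangle_1 .
\]
\end{lem}

\begin{proof}
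We allow $c$ to contain additional letters, called \emph{caps}, which stand for the walks $NE^mS$ with $m\geq1$. No substitution is made inside a cap. We induct on the number of letters $N$ outside caps.

Suppose that $c$ has a factor $NE^LS$ with $L\geq0$ that is not a cap. Let $C_i$ be the horizontal curve reached by its north step. In $\calA_0$, the walk $NW^mE^LS$ equals $NE^{L-m}S$ if $m\le L$, and it is zero otherwise. The same is true of $NE^LW^mS$ in $\calA_1$. Hence $\widetilde NE^LS\in\calA_0$ and $NE^L\widetilde S\in\calA_1$ are both equal to
\[
\sum_{a\,:\ a\ell_i\le L}p_{i,a}\,NE^{L-a\ell_i}S .
\]
Each walk in this sum is a cap or equals $1$. So $c^+$ and $c^-$ expand in the same way into words with fewer letters $N$ outside caps, and we conclude by induction.

Now suppose that $c$ has no such factor. In any term of $c^+$, each inserted power of $W$ follows a letter $N$. It is followed by a power of $E$ and then by a letter $N$, a cap, or the end of the word. After the pairs $WE$ are cancelled, no factor $NS$ or $WS$ is present. So no term of $c^+$ vanishes in $\calA_0$, and $\langle c^+\rangle_0$ is the product $c^+$ computed in $\calL$.

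Likewise, in any term of $c^-$, each inserted power of $W$ precedes a letter $S$. It is preceded by a power of $E$ and then by a letter $S$, a cap, or the beginning of the word. So $\langle c^-\rangle_1$ is the product $c^-$ computed in $\calL$. It remains to note that
\[
K(\widetilde N)=N,\qquad K(S)=\widetilde S,\qquad K(E)=E,\qquad K(NE^mS)=NE^mS .\qedhere
\]
\end{proof}

\begin{defn}\label{def: prime}
Let $w=N^{n_1}EN^{n_2}E\cdots N^{n_m}E$ be a path. Let $C_{j_a}$ be the vertical curve at the starting point of its $a$-th east step, and put $\delta_a=d_{j_a}\ell_{j_a}$. We call $w$ \emph{admissible} if $n_a\le\delta_a$ for all $a$. In this case we set
\[
w'=ES^{\delta_1-n_1}ES^{\delta_2-n_2}\cdots ES^{\delta_m-n_m},
\]
starting one step to the west of the initial vertex of $w$.
\end{defn}

Since $\ell_{j_a}$ divides $\delta_a$, the runs $N^{n_a}$ and $S^{\delta_a-n_a}$ have the same endpoints in $\Gamma$.

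\begin{prop}\label{prop: mutation rule}
If $w$ is admissible, then $\kappa_0(Z_0(w))=Z_1(w')$.
\end{prop}

\begin{proof}
For a tuple $b$ with $0\le b_a\le d_{j_a}$, put
\[
r_a=n_a-b_a\ell_{j_a},\qquad c_b=N^{r_1}E\cdots N^{r_m}E,\qquad p_b=\prod_a p_{j_a,\,d_{j_a}-b_a},
\]
where $N^r$ means $S^{-r}$ when $r<0$. Expanding the factors $F_3$ in $Z_0(w)$ and using \eqref{eq: cancel}, we find
\[
Z_0(w)=\sum_b p_b\,\langle c_b^+\rangle_0 .
\]

In $Z_1(w')$, consider the term $N^{\delta_a-b_a\ell_{j_a}}$ of the $a$-th factor $F_1$. Its coefficient is $p_{j_a,d_{j_a}-b_a}$. By \eqref{eq: cancel}, its product with $\widetilde S^{\,\delta_a-n_a}$ is $N^{r_a}$ if $r_a\geq0$, and $\widetilde S^{\,-r_a}$ otherwise. The resulting word is $c_b^-$ with its last letter $E$ moved to the front. Attaching $E$ at either end of a walk does not affect whether the walk vanishes in $\calA_1$. Therefore
\[
Z_1(w')=\sum_b p_b\,E\,\langle c_b^-\rangle_1\,W ,
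\]
and the claim follows from Lemma~\ref{lem: caps}.
\end{proof}

\subsection{Straight Paths}
To iterate Proposition~\ref{prop: mutation rule}, we need paths that remain admissible. We obtain them from Thurston's flat surface \cite{Thu}.

Let $\lambda$ be the Perron--Frobenius eigenvalue of the matrix $(|b_{jk}|)$, and choose $\xi_k>0$ with $\sum_j|b_{jk}|\xi_j=\lambda\xi_k$. To each crossing of a horizontal curve $C_i$ with a vertical curve $C_j$, assign a rectangle of width $\xi_j$ and height $\xi_i$. Glue the rectangles side to side according to the edges of $\Gamma$. The rectangles along $C_k$ form a cylinder of width $\xi_k$ and circumference $\lambda\xi_k/d_k$. Hence the shear $(x,y)\mapsto(x,y-\lambda x)$ defines a homeomorphism of the surface. It fixes all vertical sides, and it twists the cylinder of each vertical curve $C_j$ exactly $d_j$ times. The analogous statement holds for horizontal cylinders.

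Let $\gamma$ be a segment of finite nonzero slope that joins two corners and has no corner in its interior. The rectangles visited by $\gamma$ form a path $\cut(\gamma)$ in $\Gamma$.

\begin{defn}
At time $0$, a path is \emph{straight of slope $s$}, where $0<s<\infty$, if it has the form $N\cdot\cut(\gamma)\cdot E$ for such a segment $\gamma$ with direction $(1,s)$. A single east step is straight of slope $0$, and a single north step is straight of slope $\infty$.
\end{defn}

At time $1$, a straight path of slope $s$ thus has the form $E\cdot\cut(\gamma)\cdot S$, where $\gamma$ has direction $(s,-1)$.

\begin{lem}\label{lem: straight}
If $w$ is straight of slope $s\le\lambda$ at time $0$, then $w$ is admissible, and $w'$ is straight of slope $1/(\lambda-s)$ at time $1$.
\end{lem}

\begin{proof}
First let $0<s<\lambda$. Write $w=N\cdot\cut(\gamma)\cdot E$ as in Definition~\ref{def: prime}, so that $\gamma$ makes $m$ traversals of vertical cylinders. Let $\gamma'$ be the image of $\gamma$ under the shear. It has direction $(1,s-\lambda)$ and crosses the same vertical sides as $\gamma$. It starts in the rectangle just below the first rectangle of $\gamma$, and it ends in the rectangle just above the last one.

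The shear lowers the end of the $a$-th traversal by $\delta_a$ rectangles. So the net number of north steps of $\cut(\gamma')$ in that traversal is $n_a-\delta_a$ for $a<m$, and $n_m+1-\delta_m$ for $a=m$. These numbers are nonpositive because $\gamma'$ descends. Hence $w$ is admissible and $w'=E\cdot\cut(\gamma')\cdot S$.

If $s=0$, then $w=E$ and $w'=ES^{\delta_1}$. This path comes from the image of the top side of a rectangle under the shear. If $s=\lambda$, then $\gamma'$ is a single horizontal side, so $w=N^{\delta_1}E$ and $w'=E$.
\end{proof}

\subsection{The Expansion Formula}
Define slopes by $s_1=0$ and $s_{t+1}=1/(\lambda-s_t)$. If $\lambda\geq2$, then $s_t<1$ for all $t$, and we put $h=\infty$. If $\lambda<2$, then the Cartan matrix $2I-(|b_{jk}|)$ has finite type, and $\lambda=2\cos(\pi/h)$ for its Coxeter number $h$. In that case
\[
s_t=\frac{\sin((t-1)\pi/h)}{\sin(t\pi/h)},
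\]
so $s_t\le\lambda$ for $t<h$, and $s_h=\infty$.

Let $\mathcal W_1$ be the set of south steps, which are straight of slope $0$ at time $1$. By Lemma~\ref{lem: straight}, we may define $\mathcal W_{t+1}=\{w':w\in\mathcal W_t\}$ for $t<h$. The set $\mathcal W_t$ consists of straight paths of slope $s_t$ at time $t$, one starting at each vertex of $\Gamma$.

\begin{thm}\label{thm: positivity}
For every integer $t$ with $1\le t\le h$, we have
\[
X_t=\sum_{w\in\mathcal W_t}Z_t(w)\,Q_t^{-1},
\]
where each summand is the expansion of one south step. For every $t\geq0$, the element $X_t$ is a noncommutative Laurent polynomial with coefficients in $\Z_{\geq0}[p_{k,j}]$.
\end{thm}

\begin{proof}
Since $Z_1(S)=F_0S$, the case $t=1$ is \eqref{eq: basic}. The inductive step follows from Lemma~\ref{lem: straight}, Proposition~\ref{prop: mutation rule}, and the identity $\kappa_t(Q_t)=Q_{t+1}$. This completes the proof when $h=\infty$.

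Suppose that $h$ is finite. Then $\mathcal W_h$ consists of all single steps in the direction $D_{h+1}$, so $X_h=D_{h+1}F_hQ_h^{-1}$. By \eqref{eq: basic} at time $h$, and because $\kappa_{h+1}$ fixes $D_{h+1}$, we have
\[
X_{h+1}=Q_{h+1}D_{h+1}Q_{h+1}^{-1},\qquad X_{h+2}=Q_{h+2}D_{h+1}Q_{h+2}^{-1}.
\]
At time $h+2$, the letter $D_{h+1}$ plays the role of $S$. So the later terms are conjugates by $Q_t$ of the terms of the same sequence started at time $h+2$. Positivity for all $t$ follows by induction.
\end{proof}

The last display lifts the Zamolodchikov periodicity of \cite{FZY} to noncommuting variables.

\begin{cor}\label{cor: periodicity}
In finite type, $X_{h+2}=Q_{h+2}D_{h+1}Q_{h+2}^{-1}$.
\end{cor}

\begin{rem}
If $\lambda\geq2$, the map $s\mapsto1/(\lambda-s)$ preserves the interval of slopes with $s+s^{-1}\le\lambda$. Hence, for every straight path $w$ with such a slope, $Z_0(w)$ stays positive at all later times. In rank $2$ these slopes are the directions of the imaginary roots. Our compatibility condition should not be identified with that of \cite{LLZ} for such paths, and we do not claim that $Z_0(w)$ specializes to a greedy element.
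\end{rem}

\section{Quantum Weights on Compatible Gradings}\label{sec: quantum}

We now specialize paths to monomials of a quantum torus, as is done in rank $2$ in \cite{DK,Rup2}. To reach all symmetrizers, we use a plumbing with several curves for each cluster variable.

\subsection{Bipartite Quantum Seeds}
Let $\Lambda$ be a skew-symmetric integer form on $\Z^m$. The quantum torus has basis $\{X^a\}_{a\in\Z^m}$, with $X^aX^b=q^{\Lambda(a,b)}X^{a+b}$. Let $b_1,\dots,b_n\in\Z^m$ be the columns of an extended exchange matrix compatible with $\Lambda$ \cite{BZ}. Let $P_k$ be a monic palindromic polynomial whose degree $d_k$ divides $b_k$. The exchange relation is
\[
X_k'=\sum_{j=0}^{d_k}p_{k,j}\,X^{-e_k+[-b_k]_++jb_k/d_k}.
\]
This gives the quantum cluster algebras of \cite{BZ} when all $P_k=1+z$, and the generalized quantum cluster algebras of \cite{BCDX} otherwise.

We assume that the principal part is connected and bipartite, with $n\geq2$. Call either one of its two classes $H$, and the other $V$. The belt mutates at $H,V,H,\dots$. Let $\beta_k=\pm b_k/d_k$, with the sign chosen so that its first $n$ entries are nonnegative. Compatibility says that
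\[
\Lambda(\beta_k,a)=\epsilon_ka_k
\]
for some nonzero integers $\epsilon_k$. In particular, $X^{\beta_k}$ commutes with $X^a$ whenever $a_k=0$.

After mutating at all $i\in H$, identify the new lattice with the old one by $e_i'\mapsto-e_i+d_i[-\beta_i]_+$ for $i\in H$, fixing the other basis vectors. This preserves $\Lambda$ and takes each new column to $\pm b_k$. The expansion in the new cluster is then the homomorphism $\Phi$ of skew fields given by
\begin{equation}\label{eq: quantum mutation}
\Phi(X^{e_i})=\sum_jp_{i,j}X^{e_i+j\beta_i}=P_i\big(q^{-\epsilon_i}X^{\beta_i}\big)X^{e_i}\qquad(i\in H),
\end{equation}
with all other generators fixed. The vector $[-\beta_i]_+$ has only frozen entries. So in the new cluster the exponent of the $i$-th variable in $X^a$ is $-a_i$ for $i\in H$, and that of the $j$-th variable is $a_j$ for $j\in V$. The new data are therefore
\begin{equation}\label{eq: new data}
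\beta_i'=\beta_i\quad(i\in H),\qquad \beta_j'=-\beta_j\quad(j\in V),\qquad \epsilon_k'=-\epsilon_k .
\end{equation}

\subsection{Construction of the Weighting}
Skew-symmetry of $\Lambda$ gives $|\epsilon_k|(\beta_j)_k=|\epsilon_j|(\beta_k)_j$. Let $L$ be a positive common multiple of the $|\epsilon_k|$. There is then a bipartite multigraph with $L/|\epsilon_k|$ vertices labeled $k$, in which each vertex labeled $k$ has $(\beta_k)_j$ edges to vertices labeled $j$. Take a connected component, orient its edges from $H$ to $V$, and form a plumbing. Give each curve the polynomial of its label.

\begin{defn}\label{def: weighting}
A \emph{weighting} at time $0$ is a multiplicative map $\pi$ from homotopy classes of paths in $\Gamma$ to monomials $q^\nu X^a$, with the following properties.
\begin{enumerate}[(i)]
\item Up to a monomial in $q$ and the frozen variables, a south step starting on a horizontal curve labeled $i$ has weight $X^{e_i}$, and a west step ending on a vertical curve labeled $j$ has weight $X^{e_j}$.
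\item The westward loop around a horizontal curve labeled $i$ has weight $q^{-\epsilon_i}X^{\beta_i}$, and the southward loop around a vertical curve labeled $j$ has weight $q^{\epsilon_j}X^{\beta_j}$.
\end{enumerate}
A weighting at time $t$ is defined in the same way, using the $t$-th quantum seed of the belt.
\end{defn}

Weightings exist. On each curve, give all edges but one the weights $X^{e_i}$ or $X^{e_j}$ in (i), and solve (ii) for the last edge. Its weight has the required form by our choice of multigraph. Condition (ii) does not depend on the base point of the loop, because $X^{\beta_k}$ commutes with the weight of each edge of a curve labeled $k$.

We extend $\pi$ linearly to combinations of paths with fixed endpoints. Let $\mathcal B\subset\calL$ be the subalgebra generated by the trivial paths, $E$, $W$, $S$, $\widetilde N$, and the $NE^rS$ with $r\in\Z$. It contains $Q_0^{\pm1}$. By the proofs of Lemma~\ref{lem: caps} and Proposition~\ref{prop: mutation rule}, it also contains $Z_0(w)$ for every admissible $w$.

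\begin{lem}\label{lem: weighting}
If $\pi$ is a weighting at time $0$, then $\pi'(u)=\pi(WuE)$ is a weighting at time $1$. Moreover, $\Phi(\pi(u))=\pi'(\kappa_0(u))$ for every $u\in\mathcal B$ with fixed endpoints.
\end{lem}

\begin{proof}
At time $1$, the letters $N$ and $W$ play the roles of $W$ and $S$, respectively. The $\pi'$-weight of a west step starting at a vertex is the $\pi$-weight of the west step ending there. In $WNE$, the mutable exponents of the two outer steps cancel, leaving $-e_i$, where $i$ labels the horizontal curve reached by the north step. This proves (i).

The weight of a westward loop is unchanged, and it equals $q^{\epsilon_i'}X^{\beta_i'}$ by \eqref{eq: new data}. For a northward loop on a curve labeled $j$, there is a vector $a$ with $a_j=1$ such that its $\pi'$-weight is
\[
X^a\big(q^{-\epsilon_j}X^{-\beta_j}\big)X^{-a}=q^{\epsilon_j}X^{-\beta_j}=q^{-\epsilon_j'}X^{\beta_j'} .
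\]
This proves (ii).

Finally, $\pi'(\kappa_0(u))=\pi(K(u))$. Both $\Phi\circ\pi$ and $\pi\circ K$ are multiplicative on $\mathcal B$, so we may compare them on generators. They agree on horizontal steps, whose weights are fixed by $\Phi$. For a south step $g$, equation \eqref{eq: quantum mutation} and condition (ii) give $\Phi(\pi(g))=\pi(F_0g)$. Inverting this identity shows that the two maps also agree on the entries of $\widetilde N$ and of $NE^rS$.
\end{proof}

\begin{thm}\label{thm: quantum}
Fix a weighting $\pi_0$ at time $0$, and put $\pi_{t+1}=\pi_t'$. Let $i\in H$, and let $t$ be an integer with $1\le t\le h$. Let $w\in\mathcal W_t$ come from a south step starting on a curve labeled $i$. Up to right multiplication by a monomial in $q$ and the frozen variables, the expansion of the quantum cluster variable $X^{e_i}$ in the $t$-th cluster of the belt is
\[
\sum_{\omega\text{ compatible}}p(\omega)\,\pi_t(w_\omega).
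\]
Every cluster variable of the belt has coefficients in $\Z_{\geq0}[q^{\pm1}][p_{k,j}]$ in every cluster of the belt.
\end{thm}

\begin{proof}
The weight of the south step is $X^{e_i}$ times a monomial in $q$ and the frozen variables. By Theorem~\ref{thm: positivity} and its proof, the expansion of this step at each time lies in the corresponding algebra $\mathcal B$. So Lemma~\ref{lem: weighting} applies repeatedly, and it shows that the weight of the step expands as $\pi_t(Z_t(w)Q_t^{-1})$. By condition (i), the weights of the paths in $Q_t$ involve no mutable variable. This gives the formula.

The same argument gives positivity for all $t\geq0$, including $t>h$. Any seed of the belt can be taken as the initial seed, and either class can be taken as $H$, so the last statement follows.
\end{proof}

\begin{rem}
If the steps of $w_\omega$ have weights $q^{\nu_1}X^{a^{(1)}},\dots,q^{\nu_r}X^{a^{(r)}}$, then the exponent of $q$ attached to $\omega$ is
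\[
\sum_{i}\nu_i+\sum_{i<j}\Lambda\big(a^{(i)},a^{(j)}\big).
\]
Thus, in every rank, the quantum weight is computed from pairs of letters in a word, as is the rank-$2$ weighting of \cite{Rup2,BL}.
\end{rem}

\end{document}
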